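\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Optimal shapes for the $p$-Dirichlet energy: uniqueness and full regularity for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def \dist {\mathrm{dist}}
\def \Lip {\mathrm{Lip}}
\def \Reg {\mathrm{Reg}}
\def \Sing {\mathrm{Sing}}
\def \suchthat {\ \big | \ }
\def \R {\mathbb{R}}
\def \cL {\mathcal{L}}
\def \cN {\mathcal{N}}
\def \cH {\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension, the free boundary of a minimizer of the Alt--Caffarelli functional for the $p$-Laplacian is analytic wherever the zero set has relative thickness at least $C(\log p)^{3/2}/\sqrt p$ at a small scale. No flatness is assumed. We apply this to the $p$-Dirichlet optimal design problem with volume constraint. For smooth positive data, and for almost every volume satisfying the compatibility condition of Rossi and Teixeira, the problem has exactly one solution once $p$ is large. Its free boundary has no singular points, although the limiting shape may have corners.

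\medskip
\noindent \textbf{Keywords:} Optimal design, Free boundary regularity, $p$-Laplacian.

\medskip
\noindent \textbf{2020 MSC} \textit{Primary}: 35R35, 35J92, 49Q10.
\end{abstract}

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^n$, $n\ge2$, with $C^\infty$ boundary, a positive function $f\in C^\infty(\partial\Omega)$ and a volume $0<\alpha<|\Omega|$. The $p$-Dirichlet optimal design problem is
\begin{equation}\label{Pp}\tag{$\mathfrak{P}_p$}
\min\left\{\int_\Omega|\nabla u|^p \suchthat u\in W^{1,p}(\Omega),\ u=f \mbox{ on }\partial\Omega,\ |\{u>0\}|\le\alpha\right\}.
\end{equation}
Its Lagrangian is the Alt--Caffarelli functional
$$
J_{p,\lambda}(u;D)=\int_D|\nabla u|^p+(p-1)\lambda^p\,|\{u>0\}\cap D|,\qquad\lambda>0,
$$
normalized so that the free boundary condition reads $|\nabla u|=\lambda$. The two basic questions about an optimal shape $\{u>0\}$ are whether it is unique and whether it is smooth.

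For $p=2$ the theory begins with Alt and Caffarelli, \cite{AC}, and Aguilera, Alt and Caffarelli, \cite{AAC}. Weiss's monotonicity formula, \cite{W}, reduces regularity to the classification of minimizing cones. These are flat for $n\le4$, \cite{CJK, JS}, and for $n\le 6$ by the recent preprint \cite{O}, while De Silva and Jerison, \cite{DJ}, found a singular one in $\R^7$. For generic data the bound on the singular set improves, \cite{FY}, but this does not give smoothness in high dimensions.

For $p\ne2$ no such reduction is available. Danielli and Petrosyan, \cite{DP}, proved that the singular set of a minimizer of $J_{p,\lambda}$ is $\cH^{n-1}$-negligible, and problem \eqref{Pp} was treated in \cite{FMW, OT}. The best general result is that of De Rosa, Neumayer and Yu, \cite{DNY}: the singular set has dimension less than $n-2$. For $n\ge3$, smooth free boundaries have been obtained for $p$ near $2$ in low dimensions, \cite{P}, and under geometric assumptions such as convexity, \cite{HS}.

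Rossi and Teixeira, \cite{RT}, proposed to study \eqref{Pp} through its limit as $p\to\infty$ (see \cite{MPS, CF} for the limiting Bernoulli problems). To describe their result, put
$$
d_f(x)=\min_{y\in\partial\Omega}\frac{|x-y|}{f(y)},\qquad K_\lambda=\{x\in\Omega\suchthat d_f(x)\ge1/\lambda\},
$$
and define $\lambda^\star$ by $|\Omega\setminus K_{\lambda^\star}|=\alpha$. They showed that under the compatibility condition
\begin{equation}\label{H}\tag{H}
\lambda^\star\ge\Lip(f)
\end{equation}
the optimal shapes have a single limit, namely $\Omega\setminus K_{\lambda^\star}$. Here we show that this limit determines the answer to both basic questions for large finite $p$.

Such a statement does not follow by combining convergence with the flatness theorem of \cite{DP}. The flatness required there depends on $p$, and $\partial K_{\lambda^\star}$ has edges and corners, where it is not flat at any scale. Our first theorem replaces flatness by thickness of the zero set. Write
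$$
\varepsilon_p=\frac{(\log p)^{3/2}}{\sqrt p}.
$$
A free boundary point is \emph{regular} if, near it, $\{u>0\}$ is the region above an analytic graph, and \emph{singular} otherwise. We denote by $\nu$ the unit normal pointing into $\{u>0\}$.

\begin{theorem}\label{T1}
There is $C_0=C_0(n)$ with the following property. Let $p\ge C_0$ and let $u\ge0$ be a local minimizer of $J_{p,\lambda}$ in $B_1$. Suppose that
$$
u=0\ \mbox{ in }B_{\theta r}(-re),\qquad\mbox{where } |e|=1,\quad r>0,\quad C_0(r+\varepsilon_p)\le\theta\le1 .
$$
Then every free boundary point in $B_{\theta r/8}$ is regular, and there the free boundary is a graph in the direction $e$, with $\nu\cdot e\ge\theta/2$.
\end{theorem}

As a consequence, singularities can occur only where the zero set is thin.

\begin{theorem}\label{T2}
Let $p\ge C_0$, let $u\ge0$ be a local minimizer of $J_{p,\lambda}$ in $B_1$, and let $0$ be a singular point. Then, for $0<r<1$, the set $\{u=0\}\cap B_r$ lies between two parallel hyperplanes at distance $C(r+\varepsilon_p)r$, where $C=C(n)$. In particular, at every free boundary point of a local minimizer, the zero set has either density $1/2$ or upper density at most $C\varepsilon_p$.
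\end{theorem}

\begin{remark}
For large $p$ the Bernoulli problem thus obeys a criterion like Caffarelli's thickness criterion for the obstacle problem, \cite{C1}. By contrast, the zero set of the singular minimizer of \cite{DJ} is a solid double cone.
\end{remark}

We return to \eqref{Pp}. For $x\in\Omega$, let $\cN(x)$ be the set of unit vectors $(y-x)/|y-x|$, where $y$ attains the minimum defining $d_f(x)$. As usual for distance functions, $x$ is \emph{critical} if $0$ lies in the convex hull of $\cN(x)$. We call the volume $\alpha$ \emph{regular} if the level set $\{d_f=1/\lambda^\star\}$ contains no critical point. This condition allows corners.

\begin{theorem}\label{T3}
Assume that $\alpha$ is regular and that \eqref{H} holds with strict inequality. There is $p_0=p_0(\Omega,f,\alpha)$ such that the following hold for $p\ge p_0$.
\begin{enumerate}
\item[(a)] Problem \eqref{Pp} has exactly one solution $u_p$. It is also the only minimizer of $J_{p,\lambda_p}(\cdot\,;\Omega)$ with boundary values $f$, for some numbers $\lambda_p\to\lambda^\star$.
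\item[(b)] Its free boundary $\Gamma_p$ is a compact analytic hypersurface.
\item[(c)] As $p\to\infty$, $\Gamma_p\to\partial K_{\lambda^\star}$ in the Hausdorff distance and $\cH^{n-1}(\Gamma_p)\to\cH^{n-1}(\partial K_{\lambda^\star})$. Near each point of $\partial K_{\lambda^\star}$, the $\Gamma_p$ are graphs in a fixed direction with uniformly bounded slopes. If $\Gamma_p\ni x_p\to x$, every limit of the normals at $x_p$ lies in the convex cone generated by $\cN(x)$.
\end{enumerate}
\end{theorem}

Equality in \eqref{H} occurs for at most one volume. The other hypothesis is generic too, by a known Sard-type argument, \cite{BDDR}, which we include for completeness.

\begin{theorem}\label{T4}
The volumes that are not regular form a relatively closed null subset of $(0,|\Omega|)$. This set is finite if $\partial\Omega$ and $f$ are analytic, and empty if $\Omega$ is convex and $f$ is constant.
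\end{theorem}

\begin{remark}
For constant $f$ the condition on $\lambda^\star$ is void. Hence, for any smooth domain in any dimension and for almost every volume, the optimal shape is unique and analytic for all large $p$. We make no claim about \eqref{Pp} at the exceptional volumes or when \eqref{H} fails, and we do not know whether the logarithm in $\varepsilon_p$ is needed.
\end{remark}

The proof of Theorem \ref{T1} has two parts. First, the zero set is convex at every small scale up to a relative error of order $\sqrt{\log p/p}$. An interior cone therefore survives for $C\log p$ dyadic scales, and the set where $\nabla u$ is large and points in a wrong direction has measure at most $p^{-N}$. Second, we empty that set by an iteration whose constants are only polynomial in $p$. Testing a stability inequality with a function of the gradient is in the spirit of Sternberg and Zumbrun, \cite{SZ}, and running De Giorgi's iteration on a tilt function is Bellettini's method for minimal hypersurfaces, \cite{B}. What keeps our constants polynomial is a term $|\nabla u|^{-(p-n)/(n-1)}$ in the tilt function. The uniqueness proof is a sliding argument. It is related to Caffarelli's supremum convolutions of variable radius, \cite{C2}, and to Armstrong and Smart's proof of comparison for the infinity Laplacian, \cite{AS}.

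\medskip

Section 2 collects estimates that are uniform in $p$. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4 and Theorem \ref{T4} in Section 5.

\section{Estimates uniform in $p$}

In this section and the next, $C$ depends only on $n$, and $p$ is large in terms of $n$. Dividing $u$ by $\lambda$, we take $\lambda=1$. A \emph{minimizer} in $D$ is a nonnegative function that minimizes $J=J_{p,1}$ under compactly supported perturbations. This class is invariant under $u\mapsto u(x_0+r\,\cdot)/r$. We write
$$
P=\{u>0\},\quad Z=\{u=0\},\quad \Gamma=\partial P\cap D,\quad d=\dist(\cdot,Z),
$$
$$
g=|\nabla u|,\quad\nu=\frac{\nabla u}{g},\quad m=\frac1{p-1},\quad\beta=\frac{p-n}{p-1},\quad\sigma=\frac{\log p}{p}.
$$
We use three known results, all for fixed $p$ and only qualitatively.
\begin{enumerate}
\item[(A)] A minimizer is locally Lipschitz, $p$-subharmonic in $D$ and $p$-harmonic in $P$. In particular it is $C^1$ in $P$ and analytic where $g>0$. The set $P$ has locally finite perimeter. At every $y\in\Gamma$ both $P$ and $Z$ have positive lower density, and $\limsup_{P\ni x\to y}g(x)\le1$. See \cite{DP}.
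\item[(B)] If $P$ is a $C^{1,s}$ epigraph near $y\in\Gamma$ for some $s>0$, then $y$ is regular, $u$ is analytic up to $\Gamma$ near $y$, and $g=1$ on $\Gamma$ there, \cite{DP, KN}. Writing $\Gamma=\Reg\cup\Sing$, the set $\Sing$ is relatively closed and $\cH^{n-2}(\Sing)=0$, \cite[Theorem 1.6]{DNY}.
\item[(C)] If $P$ is a Lipschitz epigraph near $y\in\Gamma$, then $y$ is regular. Indeed, minimizers are viscosity solutions (see \cite{DK}), and Lipschitz free boundaries of viscosity solutions are $C^{1,s}$, \cite{LN}, \cite[Theorem 1.2]{FL}.
\end{enumerate}

The function $|x|^\beta$ is $p$-harmonic away from the origin. This gives the following version of the comparison with cones of \cite{CEG}. If $w\in C(\overline{B_r(x)})$ is $p$-subharmonic in $B_r(x)$, then
\begin{equation}\label{cones}
w(z)-w(x)\le\Big(\max_{\partial B_r(x)}w-w(x)\Big)\Big(\frac{|z-x|}{r}\Big)^\beta\qquad\mbox{in }B_r(x).
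\end{equation}

Where $g>0$, let the subscript $T$ denote components orthogonal to $\nu$, and put $A=\nu\otimes\nu+m(I-\nu\otimes\nu)$. The equation is $A:D^2u=0$, and its linearization is
$$
\cL\phi=g^{2-p}\,\mathrm{div}(g^{p-2}A\nabla\phi)=A:D^2\phi+2(1-m)\frac{\nabla_Tg}{g}\cdot\nabla\phi .
$$
Thus $\cL u=0$, $\cL(u^2)=2g^2$ and $\cL(\partial_eu)=0$. By the chain rule,
\begin{equation}\label{Lg}
\cL g=\frac Sg,\qquad S:=|\nabla_Tg|^2+m|D^2_Tu|^2 .
\end{equation}
Since $\partial_\nu g=D^2u[\nu,\nu]=-m\,\mathrm{tr}D_T^2u$, we also have
\begin{equation}\label{Kato}
A\nabla g\cdot\nabla g\le(n-1)mS,\qquad|D^2u|^2\le pS .
\end{equation}
The first inequality is a form of the refined Kato inequality for $p$-harmonic functions (compare \cite{AFM}). With \eqref{Lg} it yields
\begin{equation}\label{powers}
\cL\log g\ge\frac{|\nabla_Tg|^2}{2g^2},\qquad\cL(g^{-\gamma})\le0\quad\mbox{for }\gamma:=\frac{p-n}{n-1}.
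\end{equation}

Our first lemma gives growth estimates whose leading constants tend to $1$.

\begin{lemma}\label{growth}
Let $u$ be a minimizer in a neighborhood of $\overline{B_r(x)}$, and let $M=\max_{\partial B_r(x)}u$.
\begin{enumerate}
\item[(i)] If $r=d(x)$, then $u(x)\le d(x)/\beta$.
\item[(ii)] If $x\in\overline P$, then $M\ge(1-C\sigma)r$.
\item[(iii)] If $x\in P$, then $g(x)\le1+CMu(x)/r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $x=0$ and $r=1$. Note that $u\le M$ in $B_1$.

(i) By \eqref{cones} for $-u$, we have $u(z)\ge u(0)(1-|z|^\beta)$. Let $z$ tend radially to a point of $Z\cap\partial B_1$. The gradient bound in (A) gives $\beta u(0)\le1$.

(ii) We follow the nondegeneracy argument of \cite{AC}, with an inner ball of radius $\rho=1/p$. Assume $M\le1$ and let $\psi(z)=M(|z|^\beta-\rho^\beta)^+/(1-\rho^\beta)$. Its outer slope on $\partial B_\rho$ is
$$
k=\frac{M\beta\rho^{\beta-1}}{1-\rho^\beta}\le(1+C\sigma)M .
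$$
Comparing $u$ with $\min(u,\psi)$ and using convexity, we get
$$
J(u;B_\rho)\le-p\int_{B_1\setminus B_\rho}|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla(u-\psi)^+=pk^{p-1}\int_{\partial B_\rho}u .
$$
By the divergence theorem and the inequality $pg\le g^p+p-1$,
$$
p\int_{\partial B_\rho}u\le\int_{B_\rho\cap P}(pg+np^2u)\le(1+2np)J(u;B_\rho).
$$
As $J(u;B_\rho)>0$, it follows that $k\ge(1+2np)^{-m}\ge1-C\sigma$.

(iii) Let $\chi(z)=(1-|z|^2)^{-2}$, so that $|\nabla\chi|^2\le C\chi^3$ and $|D^2\chi|\le C\chi^2$. Put $V=g-\chi-Bu(M-u)$. If $V$ is positive somewhere in $P\cap B_1$, then by (A) it has a positive interior maximum. At that point $g>\chi$, and
$$
0\ge\cL V\ge\frac{|\nabla_Tg|^2-2|\nabla_Tg||\nabla\chi|}{g}-C\chi^2+2Bg^2\ge(2B-C)g^2 .
$$
This is impossible for a large $B=B(n)$. Hence $V(0)\le0$.
\end{proof}

Next we pass from a bound on the normal to strict monotonicity in a layer whose width does not depend on $p$.

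\begin{lemma}\label{layer}
Let $u$ be a minimizer in $B_2$ with $g\le2$. Suppose that $\Gamma=\Reg$ and $\nu\cdot e\ge\theta$ on $\Gamma$, where $|e|=1$ and $0<\theta\le1$. There is $c=c(n,\theta)>0$ such that $\partial_eu\ge\theta/2$ in $P\cap B_{1/4}\cap\{d\le c\}$.
\end{lemma}

\begin{proof}
We may assume that $Z$ meets $B_1$, so $u\le4$ in $B_1$. Define $\kappa$ by $\kappa\log(8/\theta)=\theta/4$. For $x_0\in P\cap B_{1/2}$ consider
$$
V=\partial_eu-\theta+\kappa\log(2/g)+12|x-x_0|^2+Bu(4-u),
$$
with $V=+\infty$ where $g=0$. We have $V\ge0$ on $\partial(P\cap B_1)$. At a negative interior minimum we would have $g\ge e^{-3/\kappa}$ and, by \eqref{powers},
$$
0\le\cL V\le-\frac{\kappa|\nabla_Tg|^2}{2g^2}+C\frac{|\nabla_Tg|}{g}+C-2Bg^2\le\frac C\kappa-2Be^{-6/\kappa}.
$$
So $V(x_0)\ge0$ for a large $B=B(n,\theta)$. Consequently, at points of $P\cap B_{1/2}$ with $u\le\theta/(16B)$,
$$
g\ge\theta/4\quad\Longrightarrow\quad g\ge\partial_eu\ge\theta/2 .
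$$
Take $c=\theta/(32B)$. Given $x\in P\cap B_{1/4}$ with $d(x)\le c$, follow the segment from a nearest point of $\Gamma$, where $g=1$, to $x$. By continuity $g$ never falls below $\theta/2$ along it, and the lemma follows.
\end{proof}

Finally we recall the stability inequality, with a short proof. On $\Reg$ we put $h=-\partial_\nu g$, so that $\partial_\nu\nabla u=\nabla g=-h\nu$ there.

\begin{lemma}\label{stab}
If $\phi\ge0$ is Lipschitz and has compact support in $(P\cup\Reg)\cap\{g>0\}$, then
$$
\int_\Gamma h\phi^2\le\int_Pg^{p-2}A\nabla\phi\cdot\nabla\phi .
$$
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth. For $F$ Lipschitz with compact support in $P\cup\Reg$, the equation gives
\begin{equation}\label{flux}
\int_Pg^{p-2}\nabla u\cdot\nabla F=-\int_\Gamma F .
\end{equation}
Let $E_t=\{0<u<t\phi\}$, a layer of width $t\phi+O(t^2)$ over $\Gamma$. Comparing $u$ with $(u-t\phi)^+$ for small $t>0$, we obtain
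$$
\int_{E_t}\big(|\nabla u-t\nabla\phi|^p+p-1\big)\le\int_P\big(|\nabla u-t\nabla\phi|^p-g^p\big).
$$
By \eqref{flux}, the right-hand side equals
$$
pt\int_\Gamma\phi+\frac{p(p-1)}2t^2\int_Pg^{p-2}A\nabla\phi\cdot\nabla\phi+O(t^3).
$$
The integrand on the left is $pg^{p-2}\nabla u\cdot\nabla(u-t\phi)+(p-1)(1-g^p)+O(t^2)$, and $1-g^p=phd+O(d^2)$. By \eqref{flux} with $F=\min(u-t\phi,0)$, the left-hand side equals $pt\int_\Gamma\phi+\frac{p(p-1)}2t^2\int_\Gamma h\phi^2+O(t^3)$. Let $t\to0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We begin with the almost convexity of the zero set. Let $u$ be a minimizer in $B_1$ that vanishes somewhere in $B_{1/8}$. By Lemma \ref{growth} (i) and (iii),
\begin{equation}\label{basic}
u\le d/\beta\ \mbox{ in }B_{1/4},\qquad g\le1+Cd\ \mbox{ in }P\cap B_{1/8}.
\end{equation}

\begin{lemma}\label{support}
For such $u$, given $x\in P\cap B_{1/8}$ and $\rho>0$, there is a unit vector $\omega$ such that
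$$
\omega\cdot(z-x)\le C(\rho+\sqrt\sigma)\rho\qquad\mbox{for all }z\in Z\cap B_\rho(x).
$$
\end{lemma}

\begin{proof}
Let $t=\min(1/8,\rho/\sqrt\sigma)$. Lemma \ref{growth} (ii) gives a unit vector $\omega$ with $u(x+t\omega)\ge(1-C\sigma)t$. By \eqref{basic}, $|z-x-t\omega|\ge(1-C\sigma)t$ for all $z\in Z$. Squaring, we find $2\omega\cdot(z-x)\le\rho^2/t+C\sigma t$ for $z\in Z\cap B_\rho(x)$.
\end{proof}

We turn to the iteration. Fix a unit vector $e$. For $1/p\le t\le1$ define, in $P\cap\{g>0\}$,
$$
G_t=tg-\partial_eu-p^{-2}\big(g^{-\gamma}-1-\gamma\big),\qquad W_t=\{G_t>0\}.
$$
The sets $W_t$ are open and increase with $t$. By \eqref{Lg}, \eqref{powers} and the identity $\partial_\nu\nabla u=-h\nu$,
\begin{equation}\label{Robin}
\cL G_t\ge\frac{tS}g,\qquad\partial_\nu G_t+hG_t=0\ \mbox{ on }\Reg .
\end{equation}
The constant $1+\gamma$ is chosen to make the boundary condition exact.

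\begin{lemma}\label{iteration}
Let $u$ be a minimizer in $B_4$ with $g\le1+\sigma$.
\begin{enumerate}
\item[(i)] In $W_t$ we have $g\ge1-C\sigma$, $\ \nu\cdot e\le t+2/p$ and $|\nabla G_t|\le4p|D^2u|$.
\item[(ii)] For $1/p\le t'<t\le1$ and $0<\rho'<\rho\le3$,
$$
\int_{W_{t'}\cap B_{\rho'}}|D^2u|^2\le\frac{p^C}{(t-t')(\rho-\rho')^2}\,|W_t\cap B_\rho| .
$$
\item[(iii)] There is $N_0=N_0(n)$ such that, if $1/p\le t\le1/2$ and $|W_{t+1/p}\cap B_1|\le p^{-N_0}$, then $W_t\cap B_{1/2}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $1+\gamma\le p$, in $W_t$ both $G_t$ and $p^{-2}g^{-\gamma}$ are at most $2g+1/p\le3$. Hence $g\ge(3p^2)^{-1/\gamma}\ge1-C\sigma$. The other two bounds are then read off from the definition of $G_t$. In particular $p^{-C}\le g^p\le p$ in $W_t$.

(ii) Let $w_t=G_t$ in $W_t$ and $w_t=0$ elsewhere in $P$. This function is locally Lipschitz in $P\cup\Reg$. Let $\chi\ge0$ be Lipschitz, supported in $\overline{B_3}$, and zero near $\Sing$. Apply Lemma \ref{stab} to $\phi=w_t\chi$, write
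$$
A\nabla\phi\cdot\nabla\phi=w_t^2A\nabla\chi\cdot\nabla\chi+A\nabla G_t\cdot\nabla(w_t\chi^2),
$$
and integrate the last term by parts. By \eqref{Robin} the boundary terms cancel, and
$$
t\int_Pg^{p-3}Sw_t\chi^2\le\int_Pg^{p-2}w_t^2|\nabla\chi|^2 .
$$
By (i) and \eqref{Kato}, this gives
$$
\int_Pw_t|D^2u|^2\chi^2\le p^C\int_{W_t}|\nabla\chi|^2 .
$$
By (B) there are Lipschitz functions $0\le\chi_k\le1$, vanishing near $\Sing\cap\overline{B_3}$, with $\chi_k\to1$ a.e. and $\int|\nabla\chi_k|^2\to0$. Replacing $\chi$ by $\chi\chi_k$, we see that $\chi$ need not vanish near $\Sing$. As $w_t\ge(t-t')/2$ in $W_{t'}$, part (ii) follows.

(iii) Extend $F=w_t\chi\chi_k$ by zero outside $P$. By \eqref{flux} and the bound $g^{p-1}\le p$, its total variation is
$$
\int_P|\nabla F|+\int_\Gamma F\le(1+p)\int_P|\nabla F| .
$$
We apply the Sobolev inequality in $BV(\R^n)$, let $k\to\infty$ and use (i):
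$$
\|w_t\chi\|_{L^{n/(n-1)}(P)}\le p^C\int_{W_t}\big(|\nabla\chi|+\chi|D^2u|\big).
$$
Use this at the level $(t+t')/2$, with $\chi=1$ in $B_{\rho'}$ and $\chi=0$ outside $B_{(\rho+\rho')/2}$. By (ii) and the Cauchy--Schwarz inequality,
$$
|W_{t'}\cap B_{\rho'}|^{\frac{n-1}n}\le\frac{p^C}{(t-t')^2(\rho-\rho')}\,|W_t\cap B_\rho| .
$$
Thus the numbers $a_k=|W_{t+2^{-k}/p}\cap B_{(1+2^{-k})/2}|$ satisfy $a_{k+1}\le(p^C8^ka_k)^{n/(n-1)}$. They tend to zero if $a_0\le p^{-N_0}$ with $N_0$ large. The open set $W_t\cap B_{1/2}$ is then null, hence empty.
\end{proof}

\medskip

\noindent\textbf{Proof of Theorem \ref{T1}.} \emph{Step 1. Interior cones persist.} Let $y\in Z\cap B_{\theta r/4}$ and $r_k=2^{-k}r$. We claim that
\begin{equation}\label{persist}
B_{\theta_kr_k}(y-r_ke)\subset Z,\qquad\mbox{with}\quad\theta_k\ge\tfrac34\theta-C(r+k\sqrt\sigma).
\end{equation}
This holds for $k=0$ with $\theta_0=3\theta/4$. Write the bound of Lemma \ref{support} for $\rho=4r_k$ as $\delta_kr_k$, so that $\delta_k\le C(r_k+\sqrt\sigma)$, and put $\theta_{k+1}=\theta_k-3\delta_k$.

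Suppose that the inclusion holds for $k$, but that $P$ contains a point $x$ of $B_{\theta_{k+1}r_{k+1}}(y-r_{k+1}e)$. Let $\omega$ be given by Lemma \ref{support} at $x$. The point $z=2x-y+3\delta_kr_k\omega$ lies in $B_{\theta_kr_k}(y-r_ke)$. So both $y$ and $z$ belong to $Z\cap B_{4r_k}(x)$, and
$$
3\delta_kr_k=\omega\cdot(y-x)+\omega\cdot(z-x)\le2\delta_kr_k .
$$
This contradiction proves \eqref{persist}.

\smallskip

\emph{Step 2. Discarding a small set.} Fix $x_0\in\Gamma\cap B_{\theta r/8}$ and replace $u$ by $u(x_0+\ell\,\cdot)/\ell$, where $\ell=r/p$. Then $0\in\Gamma$, and $g\le1+\sigma$ in $B_4$ by \eqref{basic}. Moreover \eqref{persist} holds for every $y\in Z\cap B_4$, now with $r_k=2^{-k}p$. Put
$$
t=\frac\theta2+\frac1p,\qquad E=W_t\cap B_1,\qquad W=W_{t+1/p}\cap B_2 .
$$
Our aim is to show that $|E|\le p^{-N_0}$.

Let $0<s<1$. Testing the equation in $P$ with $\chi\min(u,2s)$, for a cutoff $\chi$, gives $\int_{B_1\cap\{0<u<2s\}}g^p\le Cps$. Since $g^p\ge p^{-C}$ in $E$,
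$$
|E\cap\{d\le s\}|\le p^Cs .
$$
Next, $\int_W|D^2u|\le p^C$ by Lemma \ref{iteration} (ii). Choose a $(1/p)$-net of the unit sphere with at most $p^n$ elements. By Fubini's theorem and Chebyshev's inequality, all $x\in B_1$ outside a set of measure $p^Cs$ satisfy
\begin{equation}\label{line}
\int_{-s}^s\big(|D^2u|\,\mathbf 1_W\big)(x+\tau\omega)\,d\tau\le p^{-3}\qquad\mbox{for every $\omega$ in the net.}
\end{equation}
Fix $s=p^{-N}$, with $N=N(n)$ so large that these two exceptional sets have total measure at most $p^{-N_0}$. It remains to show that no $x\in E$ satisfies both $d(x)>s$ and \eqref{line}.

\smallskip

\emph{Step 3. The direction of the gradient.} Suppose that $x$ is such a point, and take $\omega$ in the net with $|\omega-\nu(x)|\le1/p$. We have $G_{t+1/p}(x)\ge1/(2p)$. As long as the segment $\{x+\tau\omega:|\tau|\le s\}$ stays in $W$, this function changes by at most $4p^{-2}$, by \eqref{line} and Lemma \ref{iteration} (i). So the whole segment lies in $W$, and $|\nabla u-\nabla u(x)|\le p^{-3}$ on it. Therefore
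\begin{equation}\label{start}
\pm\big(u(x\pm s\omega)-u(x)\big)\ge(1-C\sigma)s .
\end{equation}

Write $d=d(x)\le1$, and let $y\in Z$ satisfy $|x-y|=d$. Let $\rho_j=\min(2^js,d)$ for $0\le j\le l$, where $l\le C\log p$ is the first index with $\rho_l=d$. Note that $(s/\rho_j)^{1-\beta}\ge1-C\sigma$. By \eqref{start} and by \eqref{cones} for $\pm u$, there are unit vectors $a_j,b_j$ with
$$
u(x+\rho_ja_j)-u(x)\ge(1-C\sigma)\rho_j,\qquad u(x)-u(x-\rho_jb_j)\ge(1-C\sigma)\rho_j .
$$
We can take $a_0=b_0=\omega$. We can also take $b_l=(x-y)/d$, since $u$ attains its minimum at $y$. For $|i-j|\le1$, the bound $g\le1+\sigma$ gives
$$
(1-C\sigma)(\rho_i+\rho_j)^2\le|\rho_ia_i+\rho_jb_j|^2=(\rho_i+\rho_j)^2-\rho_i\rho_j|a_i-b_j|^2 .
$$
Hence $|a_i-b_j|\le C\sqrt\sigma$. Summing over the scales, $|\omega-b_l|\le C\varepsilon_p$.

Now choose $k\le C\log p$ with $\sqrt\sigma d\le r_k\le2\sqrt\sigma d$. By \eqref{persist}, the balls $B_d(x)$ and $B_{\theta_kr_k}(y-r_ke)$ are disjoint, that is, $|db_l+r_ke|\ge d+\theta_kr_k$. Squaring gives $b_l\cdot e\ge\theta_k-\sqrt\sigma$. Altogether,
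$$
\nu(x)\cdot e\ge\tfrac34\theta-C(r+\varepsilon_p).
$$
On the other hand $\nu(x)\cdot e\le\theta/2+3/p$, by Lemma \ref{iteration} (i). This is a contradiction if $C_0$ is large.

\smallskip

\emph{Step 4. Conclusion.} By Lemma \ref{iteration} (iii), $W_{\theta/2}\cap B_{1/2}$ is empty. On $\Reg$ we have $G_{\theta/2}\ge\theta/2-\nu\cdot e$. Since $x_0$ was arbitrary, in the original variables
$$
\nu\cdot e\ge\theta/2\qquad\mbox{on }\Reg\cap B_{\theta r/8}.
$$
By (A) and (B), the distributional gradient of $\mathbf 1_P$ is $\nu\,\cH^{n-1}|_{\Reg}$. So in $B_{\theta r/8}$ the function $\mathbf 1_P$ is nondecreasing along every vector $e'$ with $|e'-e|\le\theta/2$. By (A), $P$ coincides with the set of its points of density one. It is therefore a Lipschitz epigraph in this ball, and (C) completes the proof. \hfill $\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{T2}.} We may assume $r<1/8$. Suppose that the convex hull of $Z\cap B_r$ contains a ball $B_{2\rho}(z)$ with $\rho=C_1(r+\varepsilon_p)r$, where $C_1=C_1(n)\ge C_0$ is large. The inequality of Lemma \ref{support}, with radius $2r$, passes to this convex hull. It cannot hold at any $x\in B_\rho(z)$, so $B_\rho(z)\subset Z$.

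As $0\in\Gamma$, we have $\rho\le|z|\le r$. Theorem \ref{T1}, with $|z|$ in place of $r$ and $\theta=\rho/|z|$, shows that $0$ is regular, a contradiction. Hence the convex hull has inradius at most $2\rho$, and by John's theorem it has width at most $4n\rho$. \hfill $\square$

\section{Proof of Theorem \ref{T3}}

A solution of \eqref{Pp} need not a priori minimize any $J_{p,\lambda}$. We therefore work with $J_{p,\lambda}$ first and prove that its minimizer is unique. The volume of the positivity set is then continuous in $\lambda$, which lets us meet the constraint.

Let $\lambda>\Lip(f)$ be such that $\{d_f=1/\lambda\}$ is nonempty and contains no critical point. Let $p_j\to\infty$ and $\lambda_j\to\lambda$, and let $u_j$ minimize $J_{p_j,\lambda_j}(\cdot\,;\Omega)$ with boundary values $f$. Such minimizers exist by the direct method, and $0\le u_j\le\max f$.

For the next two lemmas we divide $u_j$ by $\lambda_j$ and $f$ by $\lambda$. Then $u_j$ minimizes $J_{p_j,1}$ with boundary values $f_j$, where $f_j\to f$ smoothly and $\Lip(f)<1$. The set $K_\lambda$ becomes $K=\{d_f\ge1\}$.

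\begin{lemma}\label{limit}
In this situation:
\begin{enumerate}
\item[(i)] $|\{u_j>0\}|\to|\Omega\setminus K|$.
\item[(ii)] The Lipschitz constant of $u_j$ on $\overline\Omega$ is at most $1+o(1)$.
\item[(iii)] For large $j$ the free boundary of $u_j$ is a compact analytic hypersurface. It converges to $\partial K$ in the sense of Theorem \ref{T3} (c).
\item[(iv)] There are a field $X\in C_c^\infty(\R^n;\R^n)$ with $|X|\le1$ and numbers $\theta,\delta\in(0,1)$ with $2\delta<\min f$, all depending only on $\Omega$ and $f$, such that for large $j$
\begin{equation}\label{mono}
X(\zeta)\cdot\nabla u_j(x)\ge\theta\qquad\mbox{whenever }\ 0<u_j(x)\le\delta,\quad|\zeta-x|\le\delta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. We write $P_j=\{u_j>0\}$.

(i) As in \cite{RT}, we compare $u_j$ with $\psi_j(x)=\max_{y\in\partial\Omega}(f_j(y)-|x-y|)^+$. This gives $J_{p_j,1}(u_j;\Omega)\le p_j|\{\psi_j>0\}|$. The level sets of $d_f$ are null, because $|\nabla d_f|\ge1/\max f$ a.e. Hence
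$$
\limsup|P_j|\le|\Omega\setminus K|,\qquad\limsup\|\nabla u_j\|_{L^{p_j}}\le1 .
$$
Along a subsequence $u_j\to u_\infty$ uniformly, with $|\nabla u_\infty|\le1$ and $u_\infty=f$ on $\partial\Omega$. Splitting a segment at its first and last points on $\partial\Omega$, we see that $u_\infty$ is $1$-Lipschitz on $\overline\Omega$. So
\begin{equation}\label{below}
u_\infty(x)\ge\max_{y\in\partial\Omega}\big(f(y)-|x-y|\big),
\end{equation}
and each compact subset of $\overline\Omega\setminus K$ lies in $P_j$ for large $j$. This proves (i), and shows that $|P_j\cap K|\to0$. Thus $u_\infty=0$ in the interior of $K$. By Lemma \ref{growth} (ii), $u_j$ vanishes on any compact subset of this interior for large $j$.

(ii) Fix $k>1$ and put $R=3k/(k-1)$. For $y\in\partial\Omega$, let $\xi$ be the outward unit vector such that the tangential part of $k\xi$ is the tangential gradient of $f_j$ at $y$. Since $\Lip(f)<1$, it is uniformly transversal to $\partial\Omega$. For small $\rho>0$, the function
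$$
w(x)=f_j(y)-\frac{k\rho}\beta\left(\frac{|x-y-\rho\xi|^\beta}{\rho^\beta}-1\right)
$$
is $p_j$-harmonic in $\Omega$, with $w(y)=f_j(y)$ and $\nabla w(y)=k\xi$.

Take first $\rho$ small and then $j$ large, both uniformly in $y$. On $\partial\Omega\cap B_{R\rho}(y)$, transversality gives
$$
w(x)\le f_j(y)+k\xi\cdot(x-y)-c|x-y|^2/\rho\le f_j(x),
$$
with $c>0$ independent of $\rho$. On $\overline\Omega\cap\partial B_{R\rho}(y)$, we have by \eqref{below}
$$
w\le f(y)-kR\rho+2k\rho+o(1)=f(y)-R\rho-k\rho+o(1)\le u_j .
$$
Since $u_j>0$ in $\Omega\cap B_{R\rho}(y)$, comparison gives $w\le u_j$ there. The same construction applies to $-u_j$, because $u_\infty$ is $1$-Lipschitz. As $u_j$ is $C^1$ up to $\partial\Omega$, \cite{L}, we get $|\nabla u_j(y)|\le k$. By \eqref{Lg}, (A) and the maximum principle, $|\nabla u_j|\le k$ in $P_j$. Splitting segments as before proves (ii).

(iii) Let $d_f(x)=1$. Since $x$ is not critical, there are a unit vector $e$ and $\theta_x>0$ with $e\cdot a>\theta_x$ for all $a\in\cN(x)$. We have
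$$
d_f(x+z)=1+\min_y\frac{(x-y)\cdot z}{|x-y|f(y)}+o(|z|),
$$
where $y$ runs over the points attaining $d_f(x)$. Hence $\overline{B_{\theta_xr}(x-re)}\subset\{d_f>1\}$ for all small $r$. In particular $\partial K=\{d_f=1\}$, and $K$ is the closure of its interior. Hausdorff convergence now follows from the proof of (i).

Fix a small $r$. For large $j$, $u_j$ vanishes in $B_{\theta_xr}(x-re)$, and Theorem \ref{T1} applies after rescaling. In a fixed neighborhood of $x$ the free boundaries are thus analytic graphs with $\nu\cdot e\ge\theta_x/2$. Their limit $\partial K$ is a Lipschitz graph there. Finitely many such neighborhoods cover $\partial K$.

The argument applies to every $e$ with $e\cdot a>0$ on $\cN(x)$. By duality, limits of normals at $x$ lie in the convex cone generated by $\cN(x)$. Each element of $\cN(x)$ is the normal of an exterior tangent ball, so $\cN(x)$ reduces to the normal of $\partial K$ wherever $\partial K$ is differentiable. The slopes of the graphs therefore converge almost everywhere, and the areas converge.

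(iv) By (ii), (iii) and Lemma \ref{layer}, each $x\in\partial K$ has a radius $r_x$ such that $\partial_eu_j\ge\theta_x/4$ in $P_j\cap B_{2r_x}(x)$ for large $j$. Cover $\partial K$ by finitely many balls $B_{r_x}(x)$, and define $X$ by gluing the corresponding vectors $e$ with a partition of unity. By the proof of (i), $\{0<u_j\le\delta\}$ lies in any prescribed neighborhood of $\partial K$ if $\delta$ is small and $j$ is large. This gives \eqref{mono}.
\end{proof}

In a star-shaped configuration one would prove uniqueness by comparing one solution with dilations of the other. Here we let the center $\zeta$ of the dilation vary. For a point $x$ at level $t$, it is placed at distance about $t$ from $x$. It then hardly moves when $x$ travels along a line on which the solution has slope one, so the error it creates is small.

\begin{lemma}\label{unique}
For large $j$, $u_j$ is the only minimizer with boundary values $f_j$.
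\end{lemma}

\begin{proof}
Suppose that along a subsequence there are two minimizers $u$ and $v$, with $M=\max|u-v|=\max(u-v)>0$. Lemma \ref{limit} applies to both. By comparison in $\{v>0\}$, the value $M$ is attained at a zero of $v$. The zeros of $v$ approach $K$, and $u\to0$ uniformly on $K$, so $M\to0$.

In this proof $c$, $C$ and the constants in $O(\cdot)$ depend only on $\Omega$ and $f$. We fix a small $\eta>0$, and then take $j$ so large that
$$
\tau:=\frac M{3\eta}\le\eta^2,\qquad m\le\eta^3,\qquad\Lip(u),\ \Lip(v)\le1+\eta^2 .
$$

\emph{Step 1. The comparison functions.} Let $T=1+\max f$. On $[0,T]$ define
$$
\Psi(t)=\eta^{3/2}\int_0^t\log(2+s/\eta)\,ds,\qquad\Xi(t)=t+\tau\big(t-\Psi(t)\big).
$$
Then
\begin{equation}\label{Psi}
0\le\Psi,\Psi'\le\eta^{4/3},\qquad\Psi'(0)=\eta^{3/2}\log2,\qquad\Psi''(t)=\frac{\eta^{3/2}}{t+2\eta}.
\end{equation}
Choose a smooth $\chi:\R\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\delta/4,\infty)$. Choose a smooth $\varphi\ge0$ that vanishes on $[\theta/2,\infty)$ and satisfies $s+\varphi(s)\ge3\theta/8$ for all $s$. Let
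$$
a(\zeta,q)=-\frac\theta4+\chi(|q|)\,\varphi\Big(X(\zeta)\cdot\frac q{|q|}\Big).
$$
This function is smooth, has bounded derivatives and does not depend on $\eta$. Given a parameter $\kappa\in[\eta,50\eta/\theta]$ and points $x,y$, put
$$
b=\frac{y-x}\tau,\qquad\zeta=x-b,\qquad q=b+\kappa X(\zeta),\qquad\omega=\frac q{|q|},
$$
$$
\Phi_\kappa(x,y)=|q|+\kappa\,a(\zeta,q).
$$
We claim that for $w\in\{u,v\}$, $x\in\overline\Omega$, $y\in\overline{\{w>0\}}$ and $0\le t\le T$,
\begin{equation}\label{self}
w(x)\le t,\quad\Phi_\kappa(x,y)\le t\quad\Longrightarrow\quad w(y)\le t+\tau\Big(t-\frac{\theta\kappa}{10}\Big).
\end{equation}
If $|q|\ge\delta/4$, then
$$
|b|\le|q|-\kappa X(\zeta)\cdot\omega+C\eta^2\le t-\theta\kappa/8+C\eta^2,
$$
and \eqref{self} follows from the Lipschitz bound. The same is true if $|q|<\delta/4$ and $t\ge\delta/2$, because then $|b|\le t-\delta/8$. In the remaining case, \eqref{mono} applies along the segment from $y$ to $y+\tau\kappa X(\zeta)=x+\tau q$. Since $|q|\le t+\theta\kappa/4$, we get
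$$
w(y)+\tau\kappa\theta\le w(x+\tau q)\le t+\tau(1+\eta^2)(t+\theta\kappa/4),
$$
which again gives \eqref{self}.

\smallskip

\emph{Step 2. Sliding.} Consider the compact set
$$
\mathcal T=\Big\{(x,y,t)\in\overline\Omega\times\overline{\{u>0\}}\times[0,T]\suchthat v(x)\le t,\ u(y)\ge\Xi(t)\Big\}.
$$
On it $t\le\max f_j\le T-M$. The minimum of $\Phi_\kappa(x,y)-t$ over $\mathcal T$ is continuous in $\kappa$.

This minimum is negative for $\kappa=\eta$. Indeed, take $t=0$ and $x$ with $v(x)=0$ and $u(x)=M$. Solve $b=-\eta X(x-b)$ by contraction. Then $y=x+\tau b$ satisfies $u(y)\ge M-2\tau\eta>0$ and $\Phi_\eta(x,y)=-\theta\eta/4$.

The minimum is positive for $\kappa=50\eta/\theta$. Otherwise \eqref{self}, applied to $u$ with $t+M$ in place of $t$, would give $\Xi(t)\le t+M+\tau(t+M-5\eta)$. This says that $2\eta\le M+\Psi(t)$, which is false.

Fix $\kappa$ for which the minimum is zero. Write $\Phi=\Phi_\kappa$, and let the minimum be attained at $(x,y,t)$. Both $x$ and $y$ lie in $\Omega$. For if $x\in\partial\Omega$ we can apply \eqref{self} to $u$, and if $y\in\partial\Omega$ we can apply it to $v$. Either way we would get $\Psi(t)\ge\theta\eta/10$, contrary to \eqref{Psi}.

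Since $\Phi(x,y)=t$, and $a=-\theta/4$ for small $|q|$, we have
$$
|q|=t+O(\eta),\qquad|q|\ge c(t+\eta).
$$
So $\Phi$ is smooth near $(x,y)$. As a function of $(b,\zeta)$ it has partial gradients $\omega+O(\eta)$ and $O(\eta)$. Therefore
$$
\tau\nabla_y\Phi=\omega+O(\eta),\qquad\nabla_x\Phi+\nabla_y\Phi=O(\eta).
$$
The unit vectors $\nu_1=-\nabla_x\Phi/|\nabla_x\Phi|$ and $\nu_2=\nabla_y\Phi/|\nabla_y\Phi|$ thus satisfy
\begin{equation}\label{normals}
\nu_i=\omega+O(\eta),\qquad\nu_2-\nu_1=O(\tau\eta).
\end{equation}
By minimality,
\begin{equation}\label{touch}
v>t\ \mbox{ where }\Phi(\cdot,y)<t,\qquad u\le\Xi(t)\ \mbox{ where }\Phi(x,\cdot)<t,
\end{equation}
and the last inequality for $u$ is strict if $t>0$. It follows that $v(x)=t$ and $u(y)=\Xi(t)$.

\smallskip

\emph{Step 3. The case $t=0$.} By \eqref{touch} and Lemma \ref{limit} (iii), $x$ and $y$ are regular free boundary points of $v$ and $u$, with $\nabla v(x)=\nu_1$ and $\nabla u(y)=\nu_2$. Move them along these normals to the levels $v=s$ and $u=\Xi(s)$, and let a dot denote $d/ds$ at $s=0$. The resulting triples lie in $\mathcal T$, so $\dot\Phi\ge1$.

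On the other hand $\dot x=\nu_1$ and $\dot y=\Xi'(0)\nu_2$, whence
$$
\dot b=\big(1-\Psi'(0)\big)\nu_2+\frac{\nu_2-\nu_1}\tau,\qquad\dot\zeta=O(\eta).
$$
By \eqref{normals},
$$
\omega\cdot(\nu_2-\nu_1)=\Big(\omega-\frac{\nu_1+\nu_2}2\Big)\cdot(\nu_2-\nu_1)=O(\tau\eta^2).
$$
Since $|q|=O(\eta)$, the function $a$ is constant near $(\zeta,q)$. Thus $\dot\Phi=\omega\cdot\dot q\le1-\Psi'(0)+C\eta^2<1$, a contradiction.

\smallskip

\emph{Step 4. The case $t>0$: first order conditions.} Let $\tilde u=\Xi^{-1}\circ u$. By \eqref{touch}, and by \eqref{cones} in small tangent balls, $\nabla v(x)=g_1\nu_1$ and $\nabla\tilde u(y)=g_2\nu_2$ with $0<g_i\le1+\eta^2$. Hence $v$ and $\tilde u$ are smooth near $x$ and $y$.

The pair $(x,y)$ locally minimizes $\Phi(x',y')-v(x')$ subject to $v(x')=\tilde u(y')$. So it is a critical point of $\Phi+\mu_1v-\mu_2\tilde u$, for multipliers satisfying
$$
\mu_2-\mu_1=1,\qquad\mu_1g_1=|\nabla_x\Phi|,\qquad\mu_2g_2=|\nabla_y\Phi| .
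$$
In particular,
\begin{equation}\label{ratio}
\tau\mu_2\ge1/2,\qquad g_1/g_2=1+O(\tau).
\end{equation}
We claim that
\begin{equation}\label{slope}
\Big|\frac1{g_i}-1\Big|\le\frac{C\eta}{t+\eta},\qquad i=1,2 .
\end{equation}
If $t\le C_1\eta$ for a fixed constant $C_1$, this follows from \eqref{mono} and \eqref{ratio}. So let $t\ge C_1\eta$, with $C_1$ large. We have
$$
y-x=\tau t\nu_i+O(\tau\eta),\qquad u(y)-v(x)=\tau t+O(\tau\eta).
$$
At least one of $x,y$ is at distance more than $c\tau t$ from $\partial\Omega$, for a small $c$. Otherwise $u(y)-v(x)\le\Lip(f_j)|x-y|+6c\tau t$, which is impossible because $\Lip(f)<1$.

Suppose this point is $y$. In $B_{c\tau t}(y)$ the Hessian of $\Phi(x,\cdot)$ is $O(\tau^{-2}t^{-1})$. So for $\rho=c'\tau t$, with $c'$ small, the ball of radius $\rho$ centered at $z=y-\rho\nu_2$ lies in $\Omega\cap\{\Phi(x,\cdot)<t\}$. In this ball $u\le u(y)$, while
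$$
u(z)\le v(x)+M+(1+\eta^2)|z-x|\le u(y)-\rho+C\tau\eta .
$$
By \eqref{cones}, $|\nabla u(y)|\ge\beta(1-C\eta/t)$.

If instead the point is $x$, we use the ball centered at $z=x+\rho\nu_1$. In it $v>v(x)>0$, and
$$
v(z)\ge u(y)-M-(1+\eta^2)|y-z|\ge v(x)+\rho-C\tau\eta .
$$
Then \eqref{cones} for $-v$ gives $g_1\ge\beta(1-C\eta/t)$. In both cases \eqref{slope} follows from \eqref{ratio}.

\smallskip

\emph{Step 5. The case $t>0$: second order conditions.} Whenever $g_1\nu_1\cdot\dot x=g_2\nu_2\cdot\dot y$, we have
\begin{equation}\label{second}
\ddot\Phi+\mu_1D^2v[\dot x,\dot x]-\mu_2D^2\tilde u[\dot y,\dot y]\ge0 ,
\end{equation}
where dots now denote derivatives along the straight line with velocity $(\dot x,\dot y)$.

First take $\dot x=\nu_1/g_1$ and $\dot y=\nu_2/g_2$. By \eqref{normals}, \eqref{ratio} and \eqref{slope}, $\dot b=c_0\omega+O(\eta)$ with $c_0=O(1)$. Since $\dot\Phi=\mu_2-\mu_1=1$, in fact $c_0=1+O(\eta)$. Hence
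$$
\dot q=\omega+O(\eta),\qquad\dot\zeta=\Big(\frac1{g_1}-1\Big)\omega+O(\eta)=O\Big(\frac\eta{t+\eta}\Big),\qquad\ddot q=O(\eta|\dot\zeta|^2).
$$
Moreover $D^2_qa[\omega,\omega]=0$ at $(\zeta,q)$. For $|q|>\delta/4$ this holds by homogeneity. For $|q|\le\delta/4$, \eqref{mono} and \eqref{normals} give $X(\zeta)\cdot\omega>\theta/2$, so $a$ is locally constant. Therefore
$$
\ddot\Phi\le\frac{|\dot q-(\dot q\cdot\omega)\omega|^2}{|q|}+C|\ddot q|+C\eta\big(|\dot\zeta|+\eta\big)\le\frac{C\eta^2}{t+\eta}.
$$

Next let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\nu_1^\perp$, and let $Q=I+O(\tau\eta)$ be a rotation with $Q\nu_1=\nu_2$. For $\dot x=e_i/g_1$ and $\dot y=Qe_i/g_2$, both $\dot b$ and $\dot\zeta$ are bounded, so $\ddot\Phi\le C/\eta$.

We add \eqref{second} for the normal direction to $m$ times its sum over these $n-1$ directions. With $A_i=\nu_i\otimes\nu_i+m(I-\nu_i\otimes\nu_i)$, the equations for $v$ and $u$ read
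$$
A_1:D^2v(x)=0,\qquad A_2:D^2\tilde u(y)=\frac{\tau\Psi''(t)}{\Xi'(t)}\,g_2^2 .
$$
We obtain
$$
\frac{\tau\mu_2\Psi''(t)}{\Xi'(t)}\le\frac{C\eta^2}{t+\eta}+\frac{Cm}\eta\le\frac{C\eta^2}{t+\eta}.
$$
By \eqref{Psi} and \eqref{ratio} this gives $\eta^{3/2}\le C\eta^2$, which is false for small $\eta$.
\end{proof}

\medskip

\noindent\textbf{Proof of Theorem \ref{T3}.} We return to the original normalization. The set of critical points is closed in $\Omega$. So we can choose $\Lip(f)<\lambda_-<\lambda^\star<\lambda_+$ such that, for all $\lambda\in I=[\lambda_-,\lambda_+]$, the level set $\{d_f=1/\lambda\}$ is nonempty and free of critical points. By Lemma \ref{unique} and the compactness of $I$, for all large $p$ and all $\lambda\in I$ the functional $J_{p,\lambda}$ has a unique minimizer $u_{p,\lambda}$ with boundary values $f$.

For such $p$, the volume $|\{u_{p,\lambda}>0\}|$ is continuous in $\lambda\in I$. Indeed, if $\lambda_k\to\lambda$, then $u_{p,\lambda_k}$ is a minimizing sequence for $J_{p,\lambda}$, so it converges weakly to $u_{p,\lambda}$. Both terms of the functional are lower semicontinuous and their sum converges. Hence each of them converges.

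By Lemma \ref{limit} (i), for large $p$ this volume is larger than $\alpha$ at $\lambda_-$ and smaller than $\alpha$ at $\lambda_+$. It therefore equals $\alpha$ at some $\lambda_p\in I$, and the same lemma shows that $\lambda_p\to\lambda^\star$. Put $u_p=u_{p,\lambda_p}$. If $w$ is admissible in \eqref{Pp} and $\int|\nabla w|^p\le\int|\nabla u_p|^p$, then $J_{p,\lambda_p}(w;\Omega)\le J_{p,\lambda_p}(u_p;\Omega)$, and so $w=u_p$. This proves (a). Parts (b) and (c) follow from Lemma \ref{limit} (iii). \hfill $\square$

\section{Proof of Theorem \ref{T4}}

As in \cite{BDDR}, the point is that the critical values of $d_f$ are critical values of a smooth function of more variables.

\medskip

\noindent\textbf{Proof of Theorem \ref{T4}.} On the manifold $\Omega\times(\partial\Omega)^{n+1}\times\{\mu\in\R^{n+1}:\sum\mu_i=1\}$ consider
$$
F(x,y_0,\dots,y_n,\mu)=\sum_{i=0}^n\mu_i\frac{|x-y_i|}{f(y_i)}.
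$$
Let $x$ be critical. By Carath\'eodory's theorem there are points $y_i$ attaining $d_f(x)$, and weights $\mu_i\ge0$, for which $\nabla_xF=0$. The derivatives of $F$ in $y_i$ and in $\mu$ vanish there too, and $F=d_f(x)$. By Sard's theorem the critical values of $d_f$ form a null set. This set is also closed in $(0,\infty)$.

The function $V(s)=|\{x\in\Omega:d_f(x)<s\}|$ is strictly increasing on $[0,\max d_f]$. Since $|\nabla d_f|\ge1/\max f$ a.e., the coarea formula shows that $V$ is absolutely continuous. It is thus a homeomorphism onto $[0,|\Omega|]$ that sends null sets to null sets. This proves the first assertion.

There are no critical points near $\partial\Omega$, because there all elements of $\cN(x)$ are close to the outer normal. So the critical points of $F$ used above lie in a compact set. In the analytic case, $F$ has only finitely many critical values on such a set, \cite{SS}.

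Finally, if $\Omega$ is convex and $f$ is constant, then $d_f$ is concave in $\Omega$. Its critical points are its maximum points, which correspond to $\alpha=|\Omega|$. \hfill $\square$

\end{document}
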